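\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dmu}{\,d\mu}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Rigidity of John-Nirenberg spaces]{Rigidity of John-Nirenberg spaces for a doubling measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B35, 30L10, 47B33}

\begin{document}

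\begin{abstract}
We prove that the John--Nirenberg space $JN_p$ determines the geometry of the underlying space. A homeomorphism of $\R^n$, or of a Carnot group, preserves $JN_p$ if and only if it is bi-Lipschitz. Between doubling metric measure spaces, a measurable change of variables that preserves $JN_p$ is bi-Lipschitz for the volume distances on each of countably many pieces. On Riemannian manifolds, the versions of $JN_p$ defined by overlapping balls determine both the amount of overlap and the conformal structure.
\end{abstract}

\maketitle

\section{Introduction}

The space $JN_p$, $1<p<\infty$, was introduced together with BMO by John and Nirenberg \cite{JN}. It contains $L^p$ and is contained in weak $L^p$. Aalto, Berkovits, Maasalo and Yue \cite{ABMY} carried the definition and both inclusions over to doubling metric measure spaces. In place of disjoint cubes they used balls whose fifths are disjoint.

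Neither $L^p$ nor weak $L^p$ depends on the metric, so it is natural to ask how much geometry is left in the narrow gap between them. Dafni, Hyt\"onen, Korte and Yue \cite{DHKY} proved that on a Euclidean cube $JN_p$ differs from $L^p$, and that on an interval it is not rearrangement invariant; further examples are in \cite{Ta}. On the other hand, with sparse families in place of disjoint ones the definition gives back $L^p$; see \cite{DM}. For BMO the answer is known: a homeomorphism of $\R^n$, $n\ge2$, preserves BMO exactly when it is quasiconformal. This is due to Reimann \cite{Re} under a differentiability assumption, which Wen and Zhou \cite{WZ} have recently removed. See also \cite{As}, and \cite{KKMS} for metric spaces.

In this paper we prove the corresponding theorem for $JN_p$. A homeomorphism of $\R^n$ preserves $JN_p$ if and only if it is bi-Lipschitz (Theorem~\ref{homeo}). Thus $JN_p$ is more rigid than BMO. No regularity is assumed, and the result holds in all geodesic Ahlfors regular spaces with a Poincar\'e inequality. It rests on Theorem~\ref{main}, which needs neither continuity nor connectedness: in nonatomic doubling spaces, a measurable change of variables that preserves $JN_p$ is bi-Lipschitz for the volume distances on countably many pieces, with one constant for all pieces. In particular, $JN_p$ detects the dimension of $\R^n$ and distinguishes $\R^n$ from unrectifiable spaces. For discontinuous maps this is only a necessary condition, and we do not characterize them.

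We also settle how the definition in \cite{ABMY} relates to the original one. Takala \cite{Ta} remarks that the definitions in the literature are not all equivalent. We show that in every geodesic doubling space each amount of overlap gives a different space. In particular, the space of \cite{ABMY} is strictly smaller than that of \cite{JN}, even on the line. It differs from $L^p$ in every nonatomic doubling space. Moreover, a diffeomorphism of closed Riemannian manifolds preserves it if and only if the diffeomorphism is conformal (Theorems~\ref{strict} and~\ref{conformal}).

All the rigidity statements come from one lemma. If thin peaks are added to a function, a disjoint family of balls has to choose between the oscillation of the function and that of the peaks. This competition also lies behind the example in \cite{DHKY}. The new step is to take as peaks near-extremals for the inequality under study. Their contributions to the two sides then cancel, and what remains is a much stronger, local inequality. The sufficiency parts use known tools: the weak type inequality for $JN_p$, and the local-to-global arguments of \cite{HMV} and \cite{MaSa}.

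\section{Doubling metric measure spaces}

By a \emph{doubling space} we mean a complete metric space $(X,d)$ with a Borel measure $\mu$ that has no atoms and satisfies
\[
0<\mu(2B)\le c_\mu\,\mu(B)<\infty
\]
for every ball $B$. Balls are open and have a specified center and radius, and $\lambda B(x,r)=B(x,\lambda r)$. Closed bounded subsets of a doubling space are compact, and $\mu(X)=\infty$ if $X$ is unbounded. The space is \emph{Ahlfors $Q$-regular} if $\mu(B(x,r))\approx r^Q$ for $0<r\le\diam X$. Sets and functions are Borel, and functions are real-valued.

We write $f_E$ for the mean of $f$ over $E$ and
\[
\osc(f,E)=\frac1{\mu(E)}\int_E|f-f_E|\dmu .
\]
If $E\subset F$, then $\mu(E)\osc(f,E)\le2\mu(F)\osc(f,F)$. We use the $5r$-covering theorem, the Lebesgue density theorem, and the weak $(1,1)$ and strong $(p,p)$ bounds for the uncentered maximal operator $M$; see \cite{He}. We also need that, for $0<a<1$,
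\begin{equation}\label{MM}
M\chi_A\le C(a,c_\mu)\,M\chi_H,\qquad\text{where }A=\{M\chi_H>a\}.
\end{equation}
To see this, fix a ball $B$ and consider the balls that meet $B$ and in which $H$ has density above $a$. If one of them has a larger radius than $B$, then $M\chi_H\ge a/c_\mu^2$ on $B$. Otherwise they all lie in $3B$, and $\mu(A\cap B)\le C\mu(H\cap3B)$ by the weak type bound.

The \emph{volume distance} of $X$ is
\[
\rho_X(x,x')=\inf\{\mu(B):x,x'\in B\}.
\]
It is comparable to $\mu(B(x,d(x,x')))$, and hence to $d(x,x')^Q$ in an Ahlfors $Q$-regular space. By Mac\'{\i}as and Segovia \cite[Theorems 2 and 3]{MS}, there are $\alpha>0$ and a metric $D$ on $X$ such that
\begin{equation}\label{MS}
D\approx\rho_X^\alpha\quad\text{and}\quad(X,D,\mu)\text{ is Ahlfors $1/\alpha$-regular}.
\end{equation}
The constants depend only on $c_\mu$. The metrics $d$ and $D$ have the same open sets and the same bounded sets, so $(X,D,\mu)$ is again a doubling space.

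\section{Changes of variables for a doubling measure}

The exponent $1<p<\infty$ is fixed throughout. A parameter $\lambda$ allows us to treat the different definitions at the same time.

\begin{definition}
Let $X$ be a doubling space and $\lambda>0$. For a locally integrable function $f$ put
\[
w(f,B)=\mu(B)\osc(f,\lambda B)^p,\qquad
N(f)=N_\lambda(f)=\sup\sum_iw(f,B_i),
\]
where the supremum is over finite families of pairwise disjoint balls. The space $JN_p^\lambda(X)$ consists of the functions with $N_\lambda(f)<\infty$.
\end{definition}

\begin{remark}
Modulo constants, $JN_p^\lambda(X)$ is a Banach space with the norm $N_\lambda^{1/p}$, and $N_\lambda\lesssim N_\kappa$ for $\lambda\le\kappa$. On $\R^n$ or a cube with the maximum norm, $\lambda=1$ gives the space of John and Nirenberg. The choice $\lambda=5$ gives the space of \cite{ABMY}, except that there the balls are also confined to a neighborhood of a given ball.
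\end{remark}

We use the John-Nirenberg inequality in the following form; see \cite[Section 7.1]{BKM} or \cite{My}. For every ball $B$ and every $t>0$,
\begin{equation}\label{JN}
t^p\mu(\{x\in B:|f-f_B|>t\})\le C(p,c_\mu)\sup\sum_i\mu(B_i)\osc(f,B_i)^p,
\end{equation}
where the supremum is over pairwise disjoint balls $B_i\subset2B$.

Let $N^{<t}$ and $N^{\ge t}$ be defined like $N$, using only balls of radius less than $t$ and at least $t$, respectively. Their $p$th roots are seminorms.

\begin{proposition}\label{basic}
Let $\lambda>0$.
\begin{enumerate}[i)]
\item $N(f)\lesssim\|f\|_p^p$.
\item If $f\in L^p(X)$, then $N^{<t}(f)\to0$ as $t\to0$.
\item If $f$ vanishes outside a ball $B_0$, then $N^{\ge t}(f)\le C\|f\|_1^p$, where $C$ depends on $B_0$ and $t$ but not on $f$.
\item If $f_k$ vanishes outside $B(x,r_k)$, $r_k\to0$, and $N(f_k)$ is bounded, then $\|f_k\|_1\to0$.
\end{enumerate}
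\end{proposition}

\begin{proof}
In i)--iii) we may assume $\lambda\ge1$. Then
\begin{equation}\label{wM}
w(f,B)\le2^p\mu(B)\inf_B(Mf)^p,
\end{equation}
which gives i), as in \cite{ABMY}. Part ii) is clear for Lipschitz functions of bounded support, and follows in general from i) by approximation.

If $B$ has radius at least $t$ and $\lambda B$ meets $B_0$, then a fixed dilate of $B$ contains $B_0$. Hence $\osc(f,\lambda B)\le C\|f\|_1\inf_BM\chi_{B_0}$, and iii) follows because $M\chi_{B_0}\in L^p$.

For iv), fix $B=B(x,r)$. For large $k$, the function $f_k$ vanishes outside $B$ and on half of $B$. Thus
\[
\|f_k\|_1\le3\mu(B)\osc(f_k,B)\lesssim\mu(B)^{1-1/p}N(f_k)^{1/p},
\]
and $\mu(B)\to0$ as $r\to0$.
\end{proof}

From now on $(Y,d',\nu)$ is a second doubling space, with its own parameter $\kappa$. We write $w'$ and $N'$ for the corresponding quantities on $Y$.

\begin{definition}
A \emph{change of variables} $G\colon Y\to X$ is a Borel bijection between subsets of full measure such that $G$ and $G^{-1}$ preserve null sets. It \emph{preserves the John-Nirenberg spaces} if $f\in JN_p^\lambda(X)$ is equivalent to $f\circ G\in JN_p^\kappa(Y)$.
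\end{definition}

By the closed graph theorem, there is then a constant $K$ with
\begin{equation}\label{iso}
K^{-1}N(f)\le N'(f\circ G)\le KN(f).
\end{equation}
Such a map need not be continuous.

\begin{example}
Let $G\colon\R\to\R$ interchange $[0,1)$ and $[1,2)$ by translations and fix all other points, and let $\lambda=\kappa=1$. In a disjoint family of open intervals, all but at most three are just translated. If $I$ is one of the three and $J$ is an interval containing $I\cup[0,2]$, then \eqref{JN} gives
\[
\int_{G(I)}|f-f_J|\,dx\lesssim|I|^{1-1/p}N(f)^{1/p}.
\]
Hence $G=G^{-1}$ preserves $JN_p^1(\R)$.
\end{example}

Our first main result says that, after cutting the space into pieces, every change of variables that preserves $JN_p$ is bi-Lipschitz.

\begin{theorem}\label{main}
Let $X$ and $Y$ be doubling spaces and $\lambda,\kappa\ge1$. Suppose that a change of variables $G\colon Y\to X$ preserves the John-Nirenberg spaces. Then $\mu(G(A))\approx\nu(A)$ for all $A\subset Y$, and $Y$ is covered, up to a null set, by countably many sets on each of which
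\begin{equation}\label{bilip}
L^{-1}\rho_Y(y,y')\le\rho_X(G(y),G(y'))\le L\rho_Y(y,y').
\end{equation}
The constant $L$ depends only on $p,\lambda,\kappa,c_\mu,c_\nu$ and the constant in \eqref{iso}.
\end{theorem}

The proof is based on two lemmas. The first shows that an inequality between $N'$ and $N$ improves itself, in that most balls can be dropped from its right-hand side. The second turns this into an estimate at almost every point.

For the first lemma $\lambda,\kappa>0$ are arbitrary. Let $S\subset X$ be a compact set on which $G^{-1}$ is defined and continuous. Assume that $N'(f\circ G)\le KN(f)$ for all bounded $f$ vanishing outside $S$. For an open set $U$ and a point $x$, put
\begin{align*}
R(U)&=\sup\{N'(f\circ G):f\text{ bounded},\ f=0\text{ off }S\cap U,\ N(f)\le1\},\\
R(x)&=\inf\{R(U):U\ni x\}.
\end{align*}
The function $x\mapsto R(x)$ is upper semicontinuous, with values in $[0,K]$.

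Fix $0<\theta<1$. Given a function $\varphi$ and a finite measure $\sigma$, we call a ball $B$ \emph{protected} if $w(\varphi,B)\le\sigma(\theta B)$. We define $N(\varphi;\sigma)$ like $N(\varphi)$, using only unprotected balls.

\begin{lemma}\label{shield}
Let $U$ be open, $\delta>0$ and $E\subset S\cap U$, and suppose that $R(x)\ge R(U)-\delta$ for every $x\in E$. Let $\varphi$ be a bounded function vanishing outside $S\cap U$, and let $B_1',\dots,B_n'$ be disjoint balls in $Y$. If $\sigma$ is a finite measure concentrated on $E\setminus\bigcup_iG(B_i')$, then
\[
\sum_iw'(\varphi\circ G,B_i')\le KN(\varphi;\sigma)+\delta\sigma(X).
\]
\end{lemma}

\begin{proof}
Let $s>0$. Partition $E\setminus\bigcup_iG(B_i')$ into finitely many nonempty sets $P_j$ of diameter less than $(1-\theta)s/2$. Pick $x_j\in P_j$ and put $m_j=\sigma(P_j)$. By the definition of $R(x_j)$, there are bounded functions $f_j^k$ vanishing outside $S\cap B(x_j,1/k)$ with
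\[
N(f_j^k)\le m_j,\qquad N'(f_j^k\circ G)\ge(R(U)-\delta)m_j-1/k.
\]
Set $f^k=\varphi+\sum_jf_j^k$. For large $k$ this function vanishes outside $S\cap U$, so
\begin{equation}\label{ext}
N'(f^k\circ G)\le R(U)N(f^k).
\end{equation}
We estimate both sides. Below, $0<t<s$ is small and $k$ is large depending on $t$. The symbol $o(1)$ denotes a quantity that is independent of the family of balls and tends to zero when first $k\to\infty$ and then $t\to0$.

Take a finite disjoint family of balls in $X$. Call a ball small if its radius is less than $t$, and large otherwise. By Minkowski's inequality and parts iii) and iv) of Proposition~\ref{basic},
\[
\sum_{\text{large}}w(f^k,B)\le\sum_{\text{large}}w(\varphi,B)+o(1).
\]
Let $J$ be the set of indices $j$ such that $\lambda B$ meets $B(x_j,t)$ for some small ball $B$ of the family. For such a ball, both $B$ and $\lambda B$ lie in $V_j=B(x_j,(2\lambda+2)t)$. The balls $V_j$ are disjoint when $t$ is small. Hence Minkowski's inequality and part ii) give
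\[
\sum_{\text{small}}w(f^k,B)\le\sum_{j\in J}m_j+o(1).
\]

Suppose that a ball $B$ of the family has radius at least $s$ and that $\theta B$ meets $P_j$. Then $B\supset B(x_j,(1-\theta)s/2)\supset V_j$, and so $j\notin J$ by disjointness. The protected balls of radius at least $s$ therefore satisfy
\[
\sum w(\varphi,B)\le\sum\sigma(\theta B)\le\sum_{j\notin J}m_j .
\]
The other large balls contribute at most $N(\varphi;\sigma)+N^{<s}(\varphi)$. Thus
\begin{equation}\label{upper}
\limsup_{k\to\infty}N(f^k)\le\sigma(X)+N(\varphi;\sigma)+N^{<s}(\varphi).
\end{equation}

We turn to $Y$. The points $y_j=G^{-1}(x_j)$ are distinct and lie outside the balls $B_i'$. Since $G^{-1}$ is continuous on $S$, the function $\varphi\circ G$ has bounded support, and the supports of $g_j^k=f_j^k\circ G$ shrink to $y_j$. Also $N'(g_j^k)\le Km_j$, so $\|g_j^k\|_1\to0$ by part iv). By part iii), for each $j$ there is a finite disjoint family of balls $B'$ of radius less than $t$ with
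\[
\sum w'(g_j^k,B')\ge(R(U)-\delta)m_j-o(1).
\]
After discarding zero terms, we may assume that these balls and their $\kappa$-dilates lie in $B(y_j,(2\kappa+2)t)$.

Fix $0<\beta<1$. For small $t$ the balls $B(y_j,(2\kappa+2)t)$ are disjoint from each other and from the balls $\beta B_i'$. On the $j$th of them, $f^k\circ G=\varphi\circ G+g_j^k$. We combine all the families with the balls $\beta B_i'$. Part ii) and the convergence $f^k\circ G\to\varphi\circ G$ in $L^1$ then give
\begin{equation}\label{lower}
\liminf_{k\to\infty}N'(f^k\circ G)\ge(R(U)-\delta)\sigma(X)+\sum_iw'(\varphi\circ G,\beta B_i').
\end{equation}
When \eqref{upper} and \eqref{lower} are inserted in \eqref{ext}, the terms $R(U)\sigma(X)$ cancel. It remains to let $s\to0$ and $\beta\to1$.
\end{proof}

For $1/2\le\theta<1$, we say that a ball $B$ is \emph{$\theta$-inside} a set $H$ if
\[
\mu(\theta B\setminus H)\le(1-\theta)\mu(\theta B).
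\]
Such a ball meets $H$ and satisfies $\mu(B)\le2c_\mu\mu(H)$.

\begin{lemma}\label{local}
Let $\lambda,\kappa\ge1$, let $\Omega\subset X$ be open, and let $G$ be a change of variables. Assume that
\[
K^{-1}\nu(A)\le\mu(G(A))\le K\nu(A)\quad\text{and}\quad N'(f\circ G)\le KN(f)
\]
for all $A\subset Y$ and all bounded $f$ vanishing outside $\Omega$. Let $1/2\le\theta<1$ and $\varepsilon>0$. Then for almost every $y\in G^{-1}(\Omega)$ there is $r_y>0$ such that
\begin{equation}\label{loc}
\osc(\psi\circ G,\kappa B')\le C_0\sup_{B\ \theta\text{-inside }G(B')}\osc(\psi,\lambda B)+\varepsilon
\end{equation}
for all balls $B'\ni y$ of radius less than $r_y$ and all $\psi\colon X\to[0,1]$. The constant $C_0$ depends only on $p,\lambda,\kappa,K,c_\mu,c_\nu$.
\end{lemma}

\begin{proof}
Implicit constants depend on the same data as $C_0$; constants $C_\theta$ may also depend on $\theta$. Choose $a=a(\lambda,c_\mu)\in(0,1)$ such that $\mu(\frac12B)>4a\mu(\lambda B)$ for all balls, and let $0<\delta<a$.

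By Lusin's theorem, almost all of $\Omega$ is covered by countably many compact sets $S\subset\Omega$ on which $G^{-1}$ is continuous. For each $S$ and each integer $j\ge0$, the set $\{x\in S:j\delta\le R(x)<(j+1)\delta\}$ is covered by countably many open sets $U$ with $R(U)<(j+1)\delta$. Hence almost all of $\Omega$ is covered by countably many sets $E$ to which Lemma~\ref{shield} applies.

Fix one of them. Let $E_l$ be the set of $x\in E$ such that $\mu(B\setminus E)\le\delta\mu(B)$ for every ball $B\ni x$ with $\mu(B)\le1/l$. The sets $E_l$ exhaust $E$ up to a null set. It therefore suffices to consider a density point $y$ of some $G^{-1}(E_l)$.

Let $B'\ni y$ and put
\[
v=\nu(B'),\qquad H=G(\kappa B')\cap E_l,\qquad A_t=\{M\chi_H>t\}.
\]
Then $\mu(H)\lesssim v$ and $\mu(A_t)\lesssim v/t$. If $B'$ is small enough, we also have
\begin{equation}\label{dens}
\mu(G(\kappa B')\setminus H)\le\delta v,\qquad\mu(A_t\setminus E)\lesssim\delta v/t\quad\text{for }t\ge\delta.
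\end{equation}
The first bound holds because $y$ is a density point. For the second, cover $A_t$ by balls $5B_i$, where the $B_i$ are disjoint and $\mu(B_i\cap H)>t\mu(B_i)$. Each $5B_i$ meets $E_l$, and has measure at most $1/l$ when $v$ is small. So $\mu(5B_i\setminus E)\le\delta\mu(5B_i)$, and we sum over $i$.

Write $A=A_a$. Integrating the two bounds for $A_t$ and using \eqref{MM}, we get
\begin{equation}\label{tail}
\int_{X\setminus E}(M\chi_A)^p\dmu\lesssim(\delta+\delta^{p-1})v.
\end{equation}

Put $\varphi_0=\psi\chi_A$ and $\varphi=\varphi_0\chi_E$. Almost all of $H$ lies in $A$. Thus \eqref{dens} gives $\|\varphi-\varphi_0\|_p^p\lesssim\delta v$ and
\begin{equation}\label{psiphi}
\osc(\psi\circ G,\kappa B')\le\osc(\varphi\circ G,\kappa B')+2K\delta.
\end{equation}
Let $\tau=(1-\theta)/2$, $P=E\setminus G(B')$ and
\[
d\sigma=2^pc_\mu\tau^{-1}(M\varphi)^p\chi_P\dmu .
\]
Then $\sigma(X)\le C_\theta v$. By \eqref{wM}, every ball with $\mu(\theta B\cap P)\ge\tau\mu(\theta B)$ is protected. We split a disjoint family of unprotected balls into three classes and estimate $\sum w(\varphi_0,B)$ over each. Let $\omega$ be the supremum in \eqref{loc}.

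\begin{enumerate}[i)]
\item $B$ is $\theta$-inside $G(B')$ and $\mu(\theta B\cap H)\ge\mu(\theta B)/4$. By the choice of $a$ we have $\lambda B\subset A$, so $\varphi_0=\psi$ on $\lambda B$. These balls have total measure $\lesssim v$, and the sum is $\lesssim\omega^pv$.
\item $B$ is $\theta$-inside $G(B')$ and $\mu(\theta B\cap H)<\mu(\theta B)/4$. Then $G(B')\setminus H$ fills at least a quarter of $\theta B$. The sum is $\lesssim\delta v$ by \eqref{dens}.
\item $B$ is not $\theta$-inside $G(B')$. Since $\mu(\theta B\cap P)<\tau\mu(\theta B)$, it follows that $\mu(\theta B\setminus E)>\tau\mu(\theta B)$. The sum is at most $C_\theta(\delta+\delta^{p-1})v$ by \eqref{wM} and \eqref{tail}.
\end{enumerate}
We also have $N(\varphi-\varphi_0)\lesssim\delta v$. Minkowski's inequality and Lemma~\ref{shield} now yield
\[
v\osc(\varphi\circ G,\kappa B')^p\le KN(\varphi;\sigma)+\delta\sigma(X)\lesssim\omega^pv+C_\theta(\delta+\delta^{p-1})v.
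\]
Together with \eqref{psiphi}, this proves \eqref{loc} if $\delta$ was chosen small in terms of $\theta$ and $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If a set $A$ lies in a ball and fills less than half of it, then $N(\chi_A)\approx\mu(A)$ by \eqref{JN} and Proposition~\ref{basic}. The same holds in $Y$. Every subset of $Y$ is a countable disjoint union of sets that have this property together with their images. So \eqref{iso} gives the comparability of the measures, and Lemma~\ref{local} applies with $\Omega=X$ and $\theta=1/2$.

Let $y$ and $B'$ be as in that lemma, $B^*=\kappa B'$ and $v=\nu(B^*)$. If $B$ is $\theta$-inside $G(B')$, then $\mu(\lambda B)\lesssim v$. In the metric $D$ of \eqref{MS}, the diameter of $\lambda B$ is therefore $\lesssim v^\alpha$. Hence
\begin{equation}\label{lipt}
\osc(\psi\circ G,B^*)\le Cv^\alpha/t+\varepsilon
\end{equation}
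whenever $\psi\colon X\to[0,1]$ is $1/t$-Lipschitz for $D$.

Take a maximal $t$-separated set in $(X,D)$. Form a random subset $I$ by keeping each point independently with probability $1/2$, and let
\[
\psi(x)=\min\{1,(2-D(x,I)/t)_+\}.
\]
A $D$-ball of radius $2t$ contains boundedly many points of the separated set. So if $D(x,x')>3t$, then $\psi(x)=1$ and $\psi(x')=0$ with probability bounded below. Averaging \eqref{lipt} over $I$ gives
\[
(\nu\times\nu)\big(\{(z,z')\in B^*\times B^*:D(G(z),G(z'))>3t\}\big)\lesssim(v^\alpha/t+\varepsilon)v^2 .
\]

Let $\eta=(2+2c_\nu^2)^{-1}$. Choose $\varepsilon$ small and $3t=C_1v^\alpha$ with $C_1$ large, so that the measure above is at most $\eta v^2$. By Fubini's theorem, there is a point $a(B^*)\in X$ with
\begin{equation}\label{tight}
\nu\big(\{z\in B^*:D(G(z),a(B^*))>C_1\nu(B^*)^\alpha\}\big)\le\eta\nu(B^*).
\end{equation}
For almost every $y$, this holds for all balls $B^*=B(y,r)$ with $r<r_y$.

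Suppose that two balls $B_1\subset B_2$ satisfy \eqref{tight} and that $\nu(B_2)\le2c_\nu^2\nu(B_1)$. The two exceptional sets cannot cover $B_1$, so
\begin{equation}\label{step}
D(a(B_1),a(B_2))\le2C_1\nu(B_2)^\alpha .
\end{equation}
Since $\nu$ is doubling and has no atoms, there are balls $B_0=B(y,r)\supset B_1\supset\cdots$ centered at $y$ with $2\le\nu(B_k)/\nu(B_{k+1})\le2c_\nu$. Almost every $y$ is a density point of $G^{-1}(V)$ for every neighborhood $V$ of $G(y)$. For such a point, \eqref{tight} implies $a(B_k)\to G(y)$. Summing \eqref{step} gives
\[
D\big(G(y),a(B(y,r))\big)\lesssim\nu(B(y,r))^\alpha,\qquad r<r_y.
\]

Let $y,y'$ be two such points, with $r=d'(y,y')<\frac12\min\{r_y,r_{y'}\}$. Applying \eqref{step} once more, to $B(y',r)\subset B(y,2r)$, we obtain
\[
D(G(y),G(y'))\lesssim\nu(B(y,2r))^\alpha\lesssim\rho_Y(y,y')^\alpha .
\]
This proves the upper bound in \eqref{bilip} on countably many sets that cover almost all of $Y$. They can be taken to be Borel: extend $G$ continuously from each set to its closure, and pass to the set where the extension agrees with $G$. Finally, apply the same argument to $G^{-1}$ and intersect the pieces.
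\end{proof}

\begin{corollary}\label{regular}
In Theorem~\ref{main}, let $X$ be Ahlfors $Q$-regular and $Y$ Ahlfors $Q'$-regular. If both spaces are geodesic, then $Q=Q'$. Whenever $Q=Q'$, the map $G$ is uniformly bi-Lipschitz on the pieces for the metrics $d'$ and $d$.
\end{corollary}

\begin{proof}
On each piece $d(G(y),G(y'))\approx d'(y,y')^{Q'/Q}$. This gives the second claim. For the first, take a geodesic of small length $r$ issuing from a density point of a piece, and divide it into $k$ equal parts. If $r$ is small enough, each division point is within $r/(10k)$ of the piece. The triangle inequality gives $r^{Q'/Q}\lesssim k(r/k)^{Q'/Q}$. As $k$ is arbitrary, $Q'\le Q$, and the reverse inequality follows by symmetry.
\end{proof}

In particular, if an Ahlfors $n$-regular space has the same John-Nirenberg space as $\R^n$ up to a change of variables, then it is $n$-rectifiable.

\section{Homeomorphic case}

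In this section we determine the homeomorphisms that preserve the original space, where $\lambda=\kappa=1$. A doubling space \emph{supports a Poincar\'e inequality} if there are constants $C,\Lambda,q\ge1$ such that
\[
\osc(u,B(x,r))\le Cr\big((\Lip u)^q\big)_{B(x,\Lambda r)}^{1/q}
\]
for all balls and all Lipschitz functions $u$. Here $\Lip u(x)=\limsup_{z\to x}|u(z)-u(x)|/d(z,x)$. The next theorem applies to $\R^n$ and to cubes with any norm, and to Carnot groups with their Carnot--Carath\'eodory metrics.

\begin{theorem}\label{homeo}
Let $X$ and $Y$ be geodesic Ahlfors regular doubling spaces that support a Poincar\'e inequality. A homeomorphism $G\colon Y\to X$ satisfies
\[
f\in JN_p^1(X)\iff f\circ G\in JN_p^1(Y)
\]
for all Borel functions $f$ if and only if it is bi-Lipschitz. The bi-Lipschitz constant is bounded in terms of $p$, the spaces and the constant in \eqref{iso}.
\end{theorem}

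The equivalence in the theorem forces $G$ and $G^{-1}$ to preserve null sets, because $f$ can be changed at will on a null set. We first recall a local-to-global estimate; compare \cite{HMV} and \cite{MaSa}.

\begin{lemma}\label{chain}
In a geodesic doubling space, $N_1\approx N_\lambda$ for every $0<\lambda<1$.
\end{lemma}

\begin{proof}
Let $B=B(z,r)$ and $h(x)=r-d(x,z)$. Choose a maximal set of points $x_i\in B$ for which the balls $B(x_i,\lambda h(x_i)/200)$ are disjoint. Put $W_i=B(x_i,\lambda h(x_i)/20)$. The balls $\frac12W_i$ cover $B$, say with $z\in\frac12W_0$. The balls $\lambda^{-1}W_i$ lie in $B$, and each meets boundedly many others.

Following a geodesic from $x_i$ to $z$, we find a chain of distinct balls from $W_i$ to $W_0$ in which consecutive balls have intersecting halves. The function $h$ grows at unit rate along the geodesic. Hence $W_i\subset B(x_j,2h(x_j))$ for every $W_j$ in the chain. Telescoping along the chains and changing the order of summation, we get
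\[
\int_B|f-f_{W_0}|\dmu\lesssim\sum_j\mu(W_j)\osc(f,W_j).
\]
By H\"older's inequality, $\mu(B)\osc(f,B)^p\lesssim\sum_j\mu(W_j)\osc(f,W_j)^p$. The balls $\lambda^{-1}W_j$ split into boundedly many disjoint families. Summing over disjoint balls $B$ gives $N_1\lesssim N_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{homeo}]
Suppose first that $G$ is $L$-bi-Lipschitz. The measures are then comparable under $G$, since both are comparable to Hausdorff measures. For $B'=B(y,r)$ we have
\[
G(L^{-2}B')\subset B(G(y),r/L)\subset G(B'),
\]
and the three sets have comparable measure. So $N'_{L^{-2}}(f\circ G)\lesssim N_1(f)$. Lemma~\ref{chain} and symmetry give \eqref{iso}.

For the converse, identify $Y$ with $X$ by means of $G$. We then have two metrics $d$ and $d'$ with the same topology, and we denote their balls by $B(x,r)$ and $B'(x,r)$. By Theorem~\ref{main} and Corollary~\ref{regular}, $\mu\approx\nu$ and both spaces have the same dimension $Q$. Moreover, $L^{-1}d\le d'\le Ld$ on each of countably many pieces that cover almost all of $X$.

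Let $Z$ be the closed set of points with no neighborhood on which $d$ and $d'$ are comparable. Outside $Z$, each function $u=d'(\cdot,a)$ is locally Lipschitz for $d$. Therefore $\Lip u\le L$ at the density points of the pieces, and so almost everywhere in $X\setminus Z$. The Poincar\'e inequality gives $\osc(u,B(x,r))\lesssim Lr$ for all small balls near a point of $X\setminus Z$, uniformly in $a$. By telescoping, and by symmetry, there is $L_1\lesssim L$ such that
\begin{equation}\label{L1}
L_1^{-1}d\le d'\le L_1d\quad\text{near every point of }X\setminus Z.
\end{equation}
Since both metrics are geodesic, it suffices to prove that $Z$ is empty.

Suppose it is not. We use Lemma~\ref{shield} with $\lambda=1/4$, $\kappa=1$ and $\theta=3/4$, as we may by Lemma~\ref{chain}. Let $V$ be a ball meeting $Z$ and let $S=\overline V$. For a small $\delta>0$, choose $z_0\in Z\cap V$ and an open set $U$ with
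\[
z_0\in U\subset V,\qquad R(U)<\inf_{Z\cap V}R+\delta .
\]
Then the lemma applies with $E=Z\cap U$. Put
\[
\Pi(x,r)=B(x,r)\cap B'(x,r),\qquad\Theta(x,r)=r^{-Q}\mu(\Pi(x,r)).
\]
We claim that if $\delta$ and $\eta>0$ are small enough, then
\begin{equation}\label{up}
\Theta(x,r)\ge\eta\quad\Longrightarrow\quad\Theta(x,3r)\ge\eta
\end{equation}
for all $x$ in a neighborhood of $z_0$ and all $r$ below some $r_1>0$.

We take the neighborhood and $r_1$ so small that $B(x,4r)\subset U$ and $4r$ is less than both diameters. Assume that \eqref{up} fails. Let $m=\eta r^Q$ and $\varphi=\psi\zeta$, where
\[
\psi=\min\{1,(2-d(\cdot,x)/r)_+\},\qquad\zeta=\min\{1,(3-d'(\cdot,x)/r)_+\}.
\]
Then $\varphi=1$ on $\Pi(x,r)$, which has measure at least $m$. Also $\varphi=0$ outside $\Pi(x,3r)$, so $\int\varphi\dmu\lesssim m$. If $\eta$ is small, the mean of $\varphi$ over $B'(x,r)$ is below $1/2$. By \eqref{JN} there are finitely many disjoint $d'$-balls $B_i'$ in $H=B'(x,2r)$ with
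\begin{equation}\label{gain}
\sum_iw'(\varphi,B_i')\gtrsim m.
\end{equation}

Let $\Sigma=(Z\cap\overline{B(x,3r)})\setminus H$, a compact subset of $E$. Let $\sigma$ be the image of the measure $2^pc_\mu^2\varphi^p\dmu$ under a Borel nearest point projection onto $\Sigma$ for the metric $d$. If $\Sigma$ is empty, let $\sigma=0$. Then $\sigma(X)\lesssim m$. If $\frac14B$ meets $\Sigma$, the projection maps $\frac14B$ into $\frac34B$, and so $B$ is protected.

Let $B$ be an unprotected ball and $0<\gamma<1$. If the radius of $B$ is at least $\gamma r$, then $\osc(\varphi,\frac14B)\lesssim\eta\gamma^{-Q}$. Suppose that the radius is smaller. The ball $\frac14B$ meets $\{\varphi\ne0\}$, so it lies in $B(x,3r)$. It misses $\Sigma$, so each of its points lies either in $H$, where $\zeta=1$, or outside $Z$. By \eqref{L1}, $\varphi$ is locally $(1+L_1)/r$-Lipschitz on $\frac14B$. Following geodesics to the center, we get $\osc(\varphi,\frac14B)\lesssim L_1\gamma$.

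In both cases $\mu(B)\osc(\varphi,\frac14B)\lesssim\int_B\varphi\dmu$. Hence
\[
N(\varphi;\sigma)\lesssim(\eta\gamma^{-Q}+L_1\gamma)^{p-1}m.
\]
Lemma~\ref{shield} and \eqref{gain} give
\[
1\lesssim(\eta\gamma^{-Q}+L_1\gamma)^{p-1}+\delta,
\]
with a constant independent of $\delta,\gamma,\eta$. This is false if we choose $\delta$ and $\gamma$, and then $\eta$, small enough. Thus \eqref{up} holds.

At a density point $x$ of a piece, $\liminf_{r\to0}\Theta(x,r)\gtrsim L^{-Q}$. We may assume that $\eta$ is below this bound. Then \eqref{up} gives $\Theta(x,r)\ge\eta$ for almost all $x$ near $z_0$ and all $r<r_1$. These points are dense, so $\Theta(x,r)\ge2^{-Q}\eta$ for all $x$ near $z_0$ and all $r<r_1$.

Now let $x$ be close to $z_0$ and let $r$ be small. Take a maximal subset $\{x_i\}$ of $B'(x,r)$ that is $r$-separated for $d$. The sets $\Pi(x_i,r/2)$ are disjoint and lie in $B'(x,2r)$, so there are at most $C/\eta$ of them. The connected set $B'(x,r)$ is covered by the balls $B(x_i,r)$, and so its $d$-diameter is at most $2Cr/\eta$. Hence $d\lesssim d'/\eta$ near $z_0$. The definition of $\Pi$ is symmetric in the two metrics, so also $d'\lesssim d/\eta$ near $z_0$. This contradicts $z_0\in Z$.
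\end{proof}

\section{John-Nirenberg spaces with overlapping balls}

By Lemma~\ref{chain}, all parameters $\lambda\le1$ give the same space when the metric is geodesic. In this section we show that the opposite happens for $\lambda\ge1$.

\begin{theorem}\label{strict}
Let $B_0$ be a ball in a doubling space $X$ and let $\lambda\ge1$.
\begin{enumerate}[i)]
\item There is a function in $JN_p^\lambda(X)\setminus L^p(X)$ that vanishes outside $B_0$.
\item If $X$ is geodesic and $\kappa>\lambda$, there is a function in $JN_p^\lambda(X)\setminus JN_p^\kappa(X)$ that vanishes outside $B_0$.
\end{enumerate}
\end{theorem}

By Proposition~\ref{basic}~iii), the divergence in ii) comes from arbitrarily small balls. Both statements therefore apply also to the localized space of \cite{ABMY}.

\begin{proof}
We may assume $\mu(X\setminus B_0)>0$. The functions in $JN_p^\lambda(X)$ that vanish outside $B_0$ then form a Banach space. If i) or ii) fails, the corresponding inclusion is bounded by the closed graph theorem. We apply Lemma~\ref{local} to the identity map, with $\Omega=B_0$.

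If i) fails, then by Proposition~\ref{basic}~i) the lemma applies to $Y=(X,D,\mu)$ with every $\kappa\ge1$. Take $\theta=1/2$. Let $B'$ be a small $D$-ball, and let $B$ be a $d$-ball that is $\theta$-inside $B'$. Then $\mu(\lambda B)\lesssim\mu(B')$. By \eqref{MS}, $\lambda B\subset\Lambda B'$ with $\Lambda$ independent of $\kappa$. Choose $\kappa$ so large that $\mu(\kappa B')\ge2\mu(\Lambda B')$ for all small $B'$. For $\psi=\chi_{\Lambda B'}$, the supremum in \eqref{loc} is zero, while the left-hand side is bounded below. This is a contradiction for small $\varepsilon$.

If ii) fails, take $Y=X$ and $\Lambda=(\lambda+\kappa)/2$. Since $X$ is geodesic, $\osc(\chi_{\Lambda B'},\kappa B')$ is bounded below for all small balls $B'$. We get the same contradiction once we find $\theta$ such that every point $y$ lies in arbitrarily small balls $B'$ with
\begin{equation}\label{inscr}
\lambda B\subset\Lambda B'\quad\text{whenever $B$ is $\theta$-inside $B'$}.
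\end{equation}

Fix an integer $m$ with $\lambda(1+5/m)<\Lambda$. For small $t$ let
\[
\ell(t)=\max_z\dist(z,X\setminus B(y,t)).
\]
This function is nondecreasing, and $t\le\ell(t)\le2t$. So for small $r$ there is $t\in[r,2r]$ with $\ell(t+r/m)\le\ell(t)+3r/m$. Let $B'=B(z,r')\subset B(y,t)$ have radius $r'=\ell(t)$. Then $y\in B'$ and $r\le r'\le4r$.

Let $B=B(x,s)$ be $\theta$-inside $B'$. It meets $B'$ and $\mu(B)\lesssim\mu(B')$. Hence $s\le Cr$ by the reverse doubling property of connected spaces \cite[Chapter 13]{He}. Put $\gamma=1/(Cm)$, where we may assume $C\ge4$. Take $\theta\ge1-\gamma$ so close to $1$ that, by doubling, every ball of radius $\gamma s$ contained in $\theta B$ must meet $B'$. Then every point of $(1-2\gamma)B$ is within $\gamma s\le r/m$ of $B'$. It follows that $(1-2\gamma)s\le\ell(t+r/m)$, and so $s\le r'+5r/m$. Following a geodesic to $x$, we see that the distance from any point of $\lambda B$ to $z$ is at most
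\[
(\lambda-1+2\gamma)s+\gamma s+r'\le\lambda(1+5/m)r'.
\]
This proves \eqref{inscr}.
\end{proof}

For $\lambda>1$ the space depends on the exact shape of the balls as well. Below, normed spaces carry Lebesgue measure and Riemannian manifolds carry their volume.

\begin{theorem}\label{conformal}
Let each of $X$ and $Y$ be a finite-dimensional normed space or a closed connected Riemannian manifold, and let $\lambda,\kappa\ge1$. Suppose that a change of variables $G\colon Y\to X$ preserves the John-Nirenberg spaces. Then $\dim X=\dim Y$, $\lambda=\kappa$, and $G$ is approximately differentiable almost everywhere. If $\lambda>1$, its approximate differential is almost everywhere a multiple of a linear isometry.

Conversely, a smooth conformal diffeomorphism between closed connected Riemannian manifolds preserves $JN_p^\lambda$ for every $\lambda\ge1$.
\end{theorem}

\begin{proof}
By Corollary~\ref{regular}, both spaces have the same dimension $n$, and $G$ is bi-Lipschitz on countably many pieces. By Rademacher's theorem, almost every $y$ is a density point of a piece along which $G$ has an invertible differential $T$ at $y$. Fix such a point at which Lemma~\ref{local} holds for $\theta=1-1/k$ and $\varepsilon=1/k$, for all $k\ge2$. We use linear or normal coordinates centered at $y$ and $G(y)$.

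Let $\mathbb B$ be the unit ball of the tangent space at $G(y)$. Let $\Gamma$ be the image under $T$ of the unit ball of the tangent space at $y$, and let $b$ be the largest number with $b\mathbb B\subset\Gamma$. We claim that
\begin{equation}\label{convex}
\kappa\Gamma\subset\Delta:=\overline{\Gamma+(\lambda-1)b\mathbb B}.
\end{equation}

If not, there is a compactly supported Lipschitz function $\psi$, with values in $[0,1]$, that vanishes on $\Delta$ and has $\osc(\psi,\kappa\Gamma)>0$. Put $\psi_r=\psi(\cdot/r)$. As $r\to0$,
\[
\osc(\psi_r\circ G,B(y,\kappa r))\to\osc(\psi,\kappa\Gamma),\qquad
\mu\big(G(B(y,r))\setminus r\Gamma\big)=o(r^n).
\]
The second relation uses the comparability of the measures. By \eqref{loc} there are $c>0$, radii $r_k\to0$, and balls $B_k$ that are $(1-1/k)$-inside $G(B(y,r_k))$, such that $\osc(\psi_{r_k},\lambda B_k)\ge c$ for large $k$.

The radius of $B_k$ is $\lesssim r_k$ because of its measure, and $\gtrsim r_k$ because $\psi$ is Lipschitz. Also $\lambda B_k$ meets the support of $\psi_{r_k}$. So a subsequence of the balls $B_k$, rescaled by $1/r_k$, converges to a ball $B=z+t\mathbb B$ with
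\[
B\subset\overline\Gamma,\qquad\osc(\psi,\lambda B)\ge c.
\]
Since $\Gamma$ is convex and symmetric, $t\le b$. Thus $\lambda B=B+(\lambda-1)t\mathbb B\subset\Delta$, where $\psi$ vanishes. This contradiction proves \eqref{convex}.

In terms of support functions, \eqref{convex} gives
\[
(\kappa-1)h_\Gamma\le(\lambda-1)b\,h_{\mathbb B}\le(\lambda-1)h_\Gamma .
\]
Hence $\kappa\le\lambda$, and $\kappa=\lambda$ by symmetry. If $\lambda>1$, we conclude that $\Gamma=b\mathbb B$, that is, $T/b$ is an isometry.

For the converse, consider two metrics $g$ and $g'=e^{2u}g$ on $X$, with $u$ smooth. It suffices to show that $N'(f)\lesssim N(f)$. A disjoint family contains boundedly many $g'$-balls of radius above a fixed number, and each contributes $\lesssim\osc(f,X)^p\lesssim N(f)$.

For the remaining balls we use
\[
d'(x,z)=e^{u(x)}d(x,z)\big(1+O(d(x,z))\big).
\]
Thus a small $g'$-ball $B'$ contains a concentric $g$-ball $B$, of comparable radius $r$, with $\lambda B'\subset(1+Cr)\lambda B$. The shell $A=(1+Cr)\lambda B\setminus\lambda B$ has measure $\lesssim r\mu(B)$. Let $N_B$ be defined like $N_1(f)$, using only $g$-balls contained in $4\lambda B$. Applying \eqref{JN} to $2\lambda B$, we get
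\[
\int_A|f-f_{\lambda B}|\dmu\lesssim\mu(A)^{1-1/p}N_B^{1/p}.
\]
Therefore
\[
w'(f,B')\lesssim w(f,B)+r^{p-1}N_B .
\]
The balls $B$ are disjoint, so the first terms sum to at most $N(f)$. For $2^{-k-1}<r\le2^{-k}$, the balls $4\lambda B$ split into boundedly many disjoint families. The corresponding numbers $N_B$ thus have sum $\lesssim N_1(f)\lesssim N(f)$. Since $\sum_{k\ge0}2^{-k(p-1)}<\infty$, the proof is complete.
\end{proof}

\begin{remark}
Let $n\ge2$. By Theorem~\ref{conformal}, the definition of \cite{ABMY} gives different spaces on $\R^n$ for cubes and for Euclidean balls. For Euclidean balls, a homeomorphism of $\R^n$ of class $W^{1,1}_{\rm loc}$ preserves that space if and only if it is a similarity. Indeed, its differential is then bounded and conformal, so the map is $1$-quasiconformal. The $1$-quasiconformal homeomorphisms of $\R^n$ are the similarities; see \cite{IM}.
\end{remark}

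\end{document}
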